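\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rf}{{\mathfrak R}}
\newcommand{\loc}{{\text{loc}}}
\newcommand{\te}{\theta}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\hr}{\hat\rho}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Polytropic gas with diffusive entropy: a short proof]{A short proof of the existence of $L^\infty$ solutions\\ for polytropic gas flow with diffusive entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Frid, Holden and Karlsen on the global existence and decay of $L^\infty$ solutions for polytropic gas flow with diffusive entropy. The solutions are constructed by adding viscosity in Lagrangian coordinates, and they are bounded by a maximum principle that couples a Riemann invariant with the energy. The argument needs no smallness assumption on the data.
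\end{abstract}

\maketitle

\section{Introduction}

This note concerns the system
\begin{align}
&\rho_t+m_x=0,\label{e1}\\
&m_t+\Big(\frac{m^2}{\rho}+p(\rho,S)\Big)_x=0,\label{e2}\\
&(\rho S)_t+(mS)_x=\Big(\frac1\rho S_x\Big)_x,\label{e3}
\end{align}
studied by Frid, Holden and Karlsen \cite{FHK}. The unknowns are the density $\rho\ge0$, the momentum $m=\rho u$ and the entropy $S$ of a gas with pressure
$$
p(\rho,S)=\kappa e^{(\g-1)S/\Rf}\rho^\g,\qquad \kappa=\frac{\te^2}{\g},\qquad \te=\frac{\g-1}2,
$$
for given $\g>1$ and $\Rf>0$. At $t=0$ we prescribe
\begin{equation}\label{e4}
(\rho,m,S)=(\rho_0,m_0,S_0),\qquad S_0(x)=\s(y_0(x)),\qquad y_0(x)=\int_0^x\rho_0(z)\,dz,
\end{equation}
under the hypotheses
\begin{equation}\label{data}
\rho_0\ge0,\qquad \rho_0,\frac{m_0}{\rho_0}\in L^\infty(\R),\qquad
\s\in W^{3,2}_\loc(\R),\qquad \s(\cdot+2\pi)=\s.
\end{equation}
Vacuum is permitted: boundedness of $u=m/\rho$ means $|m|\le C\rho$, and we put $u=0$ where $\rho=0$.

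Let $\s_k$ be the Fourier coefficients of $\s$, and let $\bar\s$ be its mean. The function $\tilde\s(y,t)=\sum_k\s_ke^{iky-k^2t}$ is the convolution of $\s$ with the heat kernel. Since $\sum_k k^2|\s_k|<\infty$ by \eqref{data}, there is a constant $K>0$ such that
\begin{equation}\label{heat}
|\tilde\s-\bar\s|,\ |\tilde\s_y|,\ |\tilde\s_{yy}|\le K\Rf\, e^{-t}.
\end{equation}
In the Lagrangian mass coordinate $y$, and with $v=1/\rho$, the system formally becomes
\begin{equation}\label{lag}
v_t=u_y,\qquad u_t+p_y=0,\qquad S_t=S_{yy}.
\end{equation}
This explains the notion of solution, which we take from \cite{FHK}.

\begin{definition}\label{D:1}
A weak solution of \eqref{e1}--\eqref{e4} is a triple $(\rho,m,S)$ in $L^\infty(\R\times(0,\infty))$ such that:
\begin{enumerate}
\item[(i)] $m/\rho$ is bounded;
\item[(ii)] for every $\phi\in C_0^\infty(\R^2)$,
$$
\int_0^\infty\!\!\int_\R(\rho,m)\phi_t+\Big(m,\frac{m^2}\rho+p\Big)\phi_x\,dx\,dt
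+\int_\R(\rho_0,m_0)\phi(x,0)\,dx=0;
$$
\item[(iii)] $S(x,t)=\tilde\s(y(x,t),t)$, where $y(x,t)=\int_0^x\rho(z,t)\,dz-\int_0^tm(0,\tau)\,d\tau$.
\end{enumerate}
\end{definition}

As usual, values on lines are the weak-$*$ traces provided by (ii). Thus $(\rho,m)(\cdot,t)$ is weak-$*$ continuous in $t$, and $y$ is the Lipschitz function determined by
\begin{equation}\label{y}
y_x=\rho,\qquad y_t=-m,\qquad y(\cdot,0)=y_0.
\end{equation}

We shall prove the following.

\begin{theorem}\label{T:1}
For every $\g>1$ and all data satisfying \eqref{data}, the problem \eqref{e1}--\eqref{e4} has a global weak solution such that
\begin{equation}\label{ent}
\eta_*(\rho,m,S)_t+q_*(\rho,m,S)_x\le Ce^{-t}
\end{equation}
in the sense of distributions, where one may take $C=K\|p\|_\infty$, and
$$
\eta_*=\frac12\rho u^2+\frac{p}{\g-1},\qquad q_*=u\eta_*+pu.
$$
If $\rho_0,m_0$ have period $L$ and $y_0(L)=2\pi$, then this solution has period $L$ in $x$, and
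\begin{equation}\label{decay}
\lim_{t\to\infty}\int_0^L|(\rho,m,S)(x,t)-(\bar\rho,\bar m,\bar S)|\,dx=0.
\end{equation}
Here $(\bar\rho,\bar m)=\frac1L\int_0^L(\rho_0,m_0)\,dx$ and $\bar S=\frac1{2\pi}\int_0^LS_0\rho_0\,dx=\bar\s$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{FHK} without the hypothesis $\|(\rho_0,m_0)\|_\infty<r(\g)$. Every choice of $r(\g)$ is therefore admissible, including one that tends to infinity as $\g\to1+$. Two points in the wording of that theorem need comment.

First, the right-hand side of \eqref{ent} is printed there as $-Ce^{-t}$ with $C>0$. That inequality is false: for $\rho_0=m_0=0$, conditions (i) and (ii) force $\rho\equiv0$, so the left-hand side vanishes. The sign in \eqref{ent} is the one derived and used in \cite[Section 3.2]{FHK}.

Second, the mean $\bar S$ of $S_0$ has to be taken with respect to mass, because (iii) and \eqref{heat} give $S\to\bar\s$ uniformly for every weak solution.
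\end{remark}

The proof in \cite{FHK} uses a Godunov-type scheme built on the Riemann problem for a $3\times3$ system with vacuum. It follows the Riemann invariants and the entropy production through shocks, contact discontinuities and cell averages. We simply add viscosity to the first two equations of \eqref{lag}. The entropy is then a known function, the approximate solutions are smooth, and all estimates come from the chain rule. From compensated compactness we use only the isentropic compactness theorem and Murat's lemma, on which \cite{FHK} also relies. (For constant $\s$, Theorem~\ref{T:1} contains the isentropic existence theorem.)

Several of the ideas have earlier sources. Viscosity in both Lagrangian equations and the convexity of Riemann invariants are classical tools \cite{CCS,DP}. Viscous maximum principles for Riemann invariants corrected by an integral term appear in Cao, Huang and Yuan \cite{CHY} for nozzle flow, and in Lu \cite{Lu} for \eqref{e1}--\eqref{e3} without diffusion. Both restrict the total variation of the inhomogeneity, which here is in general infinite. Closest to our $L^\infty$ estimate is the work of Tsuge \cite{Ts}, from whom we take the idea of correcting a Riemann invariant by an integral of the energy. He applies it, within a modified Godunov scheme, to isentropic flow with data constant outside a bounded interval. We let both endpoints of the integral vary, in the manner of Kruzhkov's two-point maximum principle \cite{Kr}, and use the correction to absorb the term produced by the entropy gradient. The decay is proved by the scaling argument of Chen and Frid \cite{CF}, which we give in full.

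\section{Background results}

Consider an isentropic gas with density $\hr$, velocity $u$ and pressure $\kappa\hr^\g$. Put $a=\hr^\te$ and $\lambda=\frac{3-\g}{2(\g-1)}$. The weak entropy pair generated by $g\in C^2(\R)$ is (see \cite{LPT})
\begin{equation}\label{pair}
\eta=\hr\,h(u,a),\qquad q=u\eta+\hr\,k(u,a),
\end{equation}
where
$$
h=\int_{-1}^1g(u+a\xi)(1-\xi^2)^\lambda\,d\xi,\qquad
k=\te a\int_{-1}^1\xi\,g(u+a\xi)(1-\xi^2)^\lambda\,d\xi.
$$
These functions satisfy
\begin{equation}\label{hk}
k_u=\te ah_a,\qquad k_a+\frac{k}{\te a}=\te ah_u,\qquad |h_a|\le Ca\quad\text{on bounded sets}.
\end{equation}
The first relation is immediate. The second follows on integrating by parts, since $(1+\te)\xi(1-\xi^2)^\lambda=-\te\frac{d}{d\xi}(1-\xi^2)^{\lambda+1}$. The third holds because $h$ is $C^2$ and even in $a$.

The following compactness theorem is due to DiPerna \cite{DP2}, Ding, Chen and Luo \cite{DCL,Ch}, Lions, Perthame and Tadmor \cite{LPT}, and Lions, Perthame and Souganidis \cite{LPS}, according to the value of $\g>1$.

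\begin{theorem}\label{T:cc}
Let $(\hr^n,u^n)$ be bounded in $L^\infty(\R\times(0,\infty))$, with $\hr^n\ge0$. Suppose that, for each pair \eqref{pair}, the sequence
\begin{equation}\label{prod}
\pa_t\eta(\hr^n,u^n)+\pa_xq(\hr^n,u^n)
\end{equation}
is precompact in $W^{-1,2}_\loc$. Then a subsequence of $(\hr^n,\hr^nu^n)$ converges almost everywhere.
\end{theorem}

\begin{remark}\label{R:M}
The sequence \eqref{prod} is bounded in $W^{-1,\infty}$. By Murat's lemma \cite{Mu}, it is therefore precompact in $W^{-1,2}_\loc$ whenever it is the sum of a sequence tending to zero in $W^{-1,2}_\loc$ and a sequence of measures that is locally bounded in total variation.
\end{remark}

\section{Proof of Theorem \ref{T:1}}

\subsection{Construction of approximate solutions}
Let $\ve=n^{-2}$, $n=1,2,\dots$. Constants denoted by $C$ are independent of $\ve$ and $t$.

We start with periodic approximations of the data. Put $u_0=m_0/\rho_0$. Restrict $(\rho_0+\delta,u_0)$ to $[-n,n)$, where $\delta\in[1/n,(1+\pi)/n]$ is chosen to make the mass $P$ of this interval a multiple of $2\pi$, and extend periodically. For the $L$-periodic data in the second part of the theorem, take instead $(\rho_0+(\bar\rho-\rho_0)/n,u_0)$, whose mass per period is $P=2\pi$. In both cases, mollification at scale $1/n$ gives data with
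\begin{equation}\label{appdata}
\sqrt\ve/C\le\rho_0^\ve\le C,\qquad |u_0^\ve|\le C,\qquad
(\rho_0^\ve,u_0^\ve)\to(\rho_0,u_0)\quad\text{in }L^1_\loc.
\end{equation}
As functions of $y=y_0^\ve(x):=\int_0^x\rho_0^\ve\,dz$, they are smooth and $P$-periodic.

Set $H=\pa_t-\ve\pa_y^2$ and $s(y,t)=\tilde\s(y,t+\ve)/\Rf$. Then $s$ is smooth and $P$-periodic, and $Hs=(1-\ve)s_{yy}$. By \eqref{heat},
\begin{equation}\label{s}
|s|\le C,\qquad |s_y|,\ |Hs|\le Ke^{-t}.
\end{equation}
The approximate solution $(v,u)(y,t)$ is defined by
\begin{equation}\label{visc}
Hv=u_y,\qquad Hu+p_y=0,\qquad p=\kappa e^{2\te s}v^{-\g},
\end{equation}
with initial values $(1/\rho_0^\ve,u_0^\ve)$. This is a semilinear heat system. The usual contraction argument for Duhamel's formula gives a smooth $P$-periodic solution with $v>0$, which continues as long as $u$, $v$ and $1/v$ stay bounded. We write
$$
\rho=\frac1v,\quad m=\rho u,\quad \hr=e^s\rho,\quad a=\hr^\te,\quad c=\te\rho a,\quad
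E=\frac{u^2}2+\frac{\te a^2}{2\g}.
$$
Thus $c$ is the Lagrangian sound speed, $\rho E=\eta_*$, and $p=\kappa\rho a^2=\frac\te\g ca$.

Logarithmic differentiation gives $p_y=ca_y-ps_y$. Using this, and applying $H$ to $\log a=\te(s-\log v)$, we turn \eqref{visc} into
\begin{equation}\label{ua}
Hu+ca_y=ps_y,\qquad Ha+cu_y=\te aHs-\frac da,
\end{equation}
where $d=\ve(a_y^2+\te a^2\rho^2v_y^2)\ge0$. Multiplying these equations by $u$ and $\te a/\g$ and adding, we obtain the energy identity
\begin{equation}\label{E}
HE+(pu)_y=\kappa a^2Hs-D,\qquad D=\ve u_y^2+\frac\te\g(\ve a_y^2+d).
\end{equation}

To return to Eulerian coordinates, define $X(y,t)$ by $X_y=v$, $X_t=u+\ve v_y$ and $X(0,0)=0$. These equations are compatible by \eqref{visc}. The inverse $y^\ve(\cdot,t)$ of the diffeomorphism $X(\cdot,t)$ of $\R$ satisfies
\begin{equation}\label{yeps}
\pa_xy^\ve=\rho,\qquad \pa_ty^\ve=-m-\ve\rho v_y,\qquad y^\ve(\cdot,0)=y_0^\ve.
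\end{equation}
Through $y=y^\ve(x,t)$, every function of $(y,t)$ becomes a function of $(x,t)$. From now on $\pa_t$ and $\pa_x$ denote Eulerian derivatives, while $H$ and the subscripts $y,t$ keep their Lagrangian meaning. We have $\pa_xf=\rho f_y$ and, by \eqref{yeps}, $\rho f_t=\pa_t(\rho f)+\pa_x((m+\ve\rho v_y)f)$. Hence, for all smooth $f$ and $G$,
\begin{equation}\label{euler}
\pa_t(\rho f)+\pa_x\big(mf+G+R[f]\big)=\rho\,(Hf+G_y),\qquad
R[f]=\ve(\rho v_yf-f_y).
\end{equation}

\subsection{Convergence proof}
We prove in turn the $L^\infty$ bound, the dissipation estimate, compactness, convergence to a solution, and decay.

\medskip\noindent
\emph{The $L^\infty$ bound.}
Let $M(t)=\max_y(|u|+a)$. By \eqref{s} and \eqref{ua}, the Riemann invariant $w=u+a$ satisfies
\begin{equation}\label{w}
Hw+cw_y\le Ke^{-t}(p+\te a).
\end{equation}
The pressure grows superlinearly in $a$, and we shall absorb it into the flux of energy across the characteristics. Put
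$$
b(t)=4K\exp(2\te Ke^{-t}),\qquad \psi=b(E+1)-Av,\qquad j=(bp+A)u,
$$
where the constant $A>0$ is so large that $\psi\le0$ at $t=0$. By \eqref{appdata}, it can be chosen independent of $\ve$. Since $\kappa a^2\le2\te E$ and $b'=-2\te Ke^{-t}b$, equations \eqref{visc} and \eqref{E} give
\begin{equation}\label{psi}
H\psi+j_y\le0.
\end{equation}
As $\te/\g<1/2$, we have $p|u|\le\sqrt{\te/\g}\,cE\le\frac34cE$ and $p\le c(E+1)$. Together with $K\le b/4$, this yields $bp|u|+Kp\le bc(E+1)=c\psi+\te Aa$, and so
\begin{equation}\label{flux}
|j|+Kp\le c\psi+\g AM.
\end{equation}

Now consider
$$
F(y,y',t)=w(y,t)+e^{-t}\int_y^{y'}\psi(z,t)\,dz,\qquad N(t)=\sup_{y\le y'}F(y,y',t).
$$
Clearly $w\le N$ and $N(0)\le M(0)$. By \eqref{psi}, the integral of $\psi$ over a period remains nonpositive. The supremum is therefore attained in the compact set where $y,\,y'-y\in[0,P]$. It follows that $N$ is locally Lipschitz and that, for almost every $t$, $N'=F_t$ at any maximum point $(y,y')$.

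At such a point we may replace $y'$ by $y$, increase $y'$, decrease $y$, or translate both points together. All four moves are allowed even if $y=y'$, and they give, respectively,
\begin{gather*}
\int_y^{y'}\psi\,dz\ge0,\qquad \psi(y')\le0,\qquad e^tw_y(y)\ge\psi(y),\\
e^tw_{yy}(y)+\psi_y(y')-\psi_y(y)\le0.
\end{gather*}
Combining these facts successively with \eqref{psi}, \eqref{w} and \eqref{flux}, we find
\begin{align*}
e^tN'&\le e^tw_t(y)+\int_y^{y'}\psi_t\,dz\le e^tHw(y)+j(y)-j(y')\\
&\le(Kp-c\psi+j)(y)+K\te a(y)-j(y')\le\g(2A+K)M.
\end{align*}
The reflection $(y,u)\mapsto(-y,-u)$ preserves \eqref{s} and \eqref{visc}, so the same argument applies to $a-u$. Consequently
$$
M(t)\le M(0)+\g(2A+K)\int_0^te^{-\tau}M(\tau)\,d\tau,
$$
and Gronwall's inequality gives $M(t)\le M(0)e^{\g(2A+K)}$. Thus
\begin{equation}\label{bound}
|u|+a+\rho\le C,\qquad v\le C\ve^{-1/2}(1+\sqrt t).
\end{equation}
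The bound for $v$ follows from the bound for $u$, from \eqref{appdata}, and from Duhamel's formula for $Hv=u_y$, because the $y$-derivative of the heat kernel of $H$ has $L^1$ norm $(\pi\ve t)^{-1/2}$. In particular, the approximate solution exists for all $t\ge0$.

\medskip\noindent
\emph{The dissipation estimate.}
Let $J=\ve(|u_y|+|a_y|+\rho|v_y|)$. We claim that, as functions of $(x,t)\in\R\times[0,\infty)$,
\begin{equation}\label{diss}
\rho D\ \text{ is bounded in }L^1_\loc,\qquad J\to0\ \text{ in }L^2_\loc.
\end{equation}
To control $v_y$ near vacuum we replace the energy by $f=E-\sqrt{\ve v}$. Put $D_1=D+(\ve\rho)^{3/2}v_y^2$. By \eqref{visc} and \eqref{E},
$$
Hf+(pu)_y=\kappa a^2Hs-D-\tfrac12\sqrt{\ve\rho}\,u_y-\tfrac14(\ve\rho)^{3/2}v_y^2\le C-\tfrac14D_1.
$$
Fix $\phi\in C_0^\infty(\R^2)$. On its support, \eqref{bound} gives $\ve v\le C_\phi\sqrt\ve$. Hence $|f|\le C_\phi$ and $|R[f]|\le C_\phi J$ there, and
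\begin{equation}\label{J}
J^2\le C(\ve v+\sqrt{\ve v})\,\rho D_1\le C_\phi\,\ve^{1/4}\rho D_1.
\end{equation}
Testing \eqref{euler}, with $G=pu$, against $\phi^2$ over $t>0$, we obtain
$$
\iint\rho D_1\phi^2\,dx\,dt\le C_\phi\big(1+\|J\phi\|_{L^2}\big)
\le C_\phi+C_\phi\Big(\iint\rho D_1\phi^2\,dx\,dt\Big)^{1/2}.
$$
The integral is therefore bounded, and \eqref{diss} follows from \eqref{J}.

\medskip\noindent
\emph{Compactness.}
We evaluate the isentropic pairs \eqref{pair} at $(\hr,u)=(e^s\rho,u)$. Since $\hr=a^{1/\te}$, the relations \eqref{hk} give $(\hr k)_y=e^sc\,(h_au_y+h_ua_y)$. By the chain rule and \eqref{ua},
\begin{align*}
e^{-s}\big(H(e^sh)+(\hr k)_y\big)={}&h_ups_y+(\te ah_a+h)Hs-\ve hs_y^2-2\ve s_y(h_uu_y+h_aa_y)\\
&-\frac{h_a}a\,d-\ve\big(h_{uu}u_y^2+2h_{ua}u_ya_y+h_{aa}a_y^2\big).
\end{align*}
In view of \eqref{hk}, \eqref{s} and \eqref{bound}, each term on the right is at most $C(D+e^{-t})$ in absolute value, with $C$ now depending on $g$. So \eqref{euler}, with $f=e^sh$ and $G=\hr k$, shows that
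\begin{equation}\label{weak}
\big|\pa_t\eta+\pa_xq+\pa_xR[e^sh]\big|\le C(\rho D+e^{-t}),\qquad |R[e^sh]|\le C(J+\ve).
\end{equation}
By \eqref{diss} and Remark~\ref{R:M}, Theorem~\ref{T:cc} applies. Thus $(\hr,\hr u)=e^s(\rho,m)$ converges almost everywhere along a subsequence.

\medskip\noindent
\emph{Passage to the limit.}
We now mark the approximate solutions with a superscript $\ve$. By \eqref{yeps}, \eqref{bound} and \eqref{diss}, the functions $y^\ve$ are bounded in $W^{1,2}((-l,l)\times(0,l))$ for every $l>0$. Along a further subsequence they converge to some $y$, weakly in these spaces and almost everywhere. Then $\Rf s^\ve\to S:=\tilde\s(y,t)$ almost everywhere. Hence $(\rho^\ve,m^\ve)$ also converges almost everywhere, to a limit $(\rho,m)$, and \eqref{yeps} yields \eqref{y}. By \eqref{bound}, the approximations and the limit take values in a fixed compact set
$$
\Omega=\{(\rho,m):0\le\rho\le C,\ |m|\le C\rho\}.
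$$
This proves (i) and (iii) of Definition~\ref{D:1}.

All the fluxes and entropy pairs above are continuous functions of $(\rho,m,S)\in\Omega\times\R$, including at vacuum. Use \eqref{euler} with $(f,G)=(1,0)$, $(u,p)$ and $(E,pu)$. In each case $|R[f]|\le CJ\to0$ in $L^2_\loc$. In the first two cases the right-hand side vanishes, and dominated convergence gives (ii). In the third it equals $pHs-\rho D\le Kpe^{-t}$, which gives \eqref{ent}.

\medskip\noindent
\emph{Decay.}
In the periodic case $P=2\pi$, and $\int_0^{2\pi}v^\ve\,dy=L$ for all $t$ by \eqref{visc}. So the approximate solutions, and their limit, have period $L$ in $x$. Integration of \eqref{E} over a period gives
$$
\int_0^\infty\!\!\int_0^L\rho^\ve D^\ve\,dx\,dt=\int_0^\infty\!\!\int_0^{2\pi}D^\ve\,dy\,dt\le C.
$$
Letting $\ve\to0$ in \eqref{weak}, we see that $\pa_t\eta+\pa_xq$, evaluated at $(e^{S/\Rf}\rho,u)$, is a measure whose total variation on $(-l,l)\times(0,\infty)$ is at most $C(l+1)$.

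Put $(\rho^T,m^T,S^T)(x,t)=(\rho,m,S)(Tx,Tt)$ for $T=1,2,\dots$. The corresponding measures have total variation at most $C(Tl+1)/T$ on the same strip, and $S^T\to\bar S$ for $t>0$. By Theorem~\ref{T:cc} and Remark~\ref{R:M}, the sequence $(\rho^T,m^T)$ is precompact in $L^1_\loc$. It has period $L/T$ in $x$ and, by (ii), mean $(\bar\rho,\bar m)$ at each time. It therefore converges to $(\bar\rho,\bar m)$ weakly, and hence in $L^1_\loc$.

Let $Q$ be the function $\eta_*(\cdot,\cdot,\bar S)$ minus its tangent plane at $(\bar\rho,\bar m)$, that is,
$$
Q(\rho,m)=\frac\rho2\Big(u-\frac{\bar m}{\bar\rho}\Big)^2
+\frac{\kappa e^{2\te\bar S/\Rf}}{\g-1}\big(\rho^\g-\bar\rho^\g-\g\bar\rho^{\g-1}(\rho-\bar\rho)\big).
$$
Conservation of the means and \eqref{heat} imply
$$
I(t):=\int_0^LQ(\rho,m)\,dx=\int_0^L\eta_*(\rho,m,S)\,dx-L\eta_*(\bar\rho,\bar m,\bar S)+O(e^{-t}).
$$
By \eqref{ent}, the function $\int_0^L\eta_*\,dx+CLe^{-t}$ is nonincreasing outside a null set of times. So $I(t)$ has a limit as $t\to\infty$ outside this set. The limit is zero, because
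$$
\int_0^1I(Tt)\,dt=\int_0^1\!\!\int_0^LQ(\rho^T,m^T)\,dx\,dt\to0.
$$
On the compact set $\Omega$, the function $Q$ is continuous, and positive except at $(\bar\rho,\bar m)$. Thus $|(\rho,m)-(\bar\rho,\bar m)|\le\delta+C_\delta Q$ for every $\delta>0$. Together with \eqref{heat}, this proves \eqref{decay} outside a null set of times. The remaining times are covered by weak-$*$ continuity in $t$ and the weak lower semicontinuity of the $L^1$ norm. Theorem~\ref{T:1} is proved. \qed

\end{document}
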